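\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\title{Infinitesimal noncommutative instantons \\ from the Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sf}{S^4_\theta}
\newcommand{\Ss}{S^7_{\theta'}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\half}{\tfrac12}
\newcommand{\hs}{{\ast}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SU}{SU}
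\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Landi and van Suijlekom that the
tangent space to the moduli space of $\SU(2)$ instantons on the noncommutative
sphere $\Sf$, at the basic instanton, has dimension five and is spanned by twisted
conformal variations. The variation of the curvature is a $3\times3$ matrix of
functions whose antisymmetric part is pure gauge. The Bianchi identity and the
maximum principle force its symmetric part to be scalar, the scalar being a linear
function on $\bR^5$. Neither an index theorem nor Hodge theory is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The instanton of \cite{BPST} on the four-sphere has five infinitesimal moduli, all
produced by conformal transformations. The usual proof that there are no others is
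that of \cite{AHS78}, which combines Hodge theory for an elliptic complex, a
vanishing theorem and the Atiyah--Singer index theorem.

The sphere and its instanton were deformed along a torus action in \cite{CL01}, and
the corresponding principal fibration $\Ss\to\Sf$ was built in \cite{LS05}. In
\cite{LS07}, Landi and van Suijlekom obtained five infinitesimal instantons on $\Sf$
from a twisted action of $so(5,1)$ and proved that this family is complete. They
convert the self-dual complex into a Dirac operator with coefficients, whose index
they evaluate with the local formula of \cite{CM95} and the Chern characters found
in \cite{LS05}. The index method was extended to arbitrary charge in \cite{BLS12}.

Here we solve the linearized equations directly. A short first step shows that the
self-dual complex does not depend on $\theta$. It rests on the torus invariance of
the basic gauge potential, which is used in \cite{LS07} for the vanishing statements
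and fits the functorial scheme of \cite{BLS12}. One could then quote \cite{AHS78},
but this would only exchange one index theorem for another. On a homogeneous space
one may also pass to Coulomb gauge and study the Jacobi operator through its
Weitzenb\"ock formula and representation theory \cite{BL81,La84}, as was recently
done in \cite{HW26} for the pull-back of the instanton to $S^7$. That route still
requires Hodge theory and a spectral computation on a vector bundle.

We use instead that the components $F_1,F_2,F_3$ of the curvature are a frame for
the self-dual two-forms. The variation of the curvature along an infinitesimal
instanton is therefore $\delta F_i=\sum_j\varphi_{ij}F_j$, with $\varphi_{ij}$
ordinary functions on $S^7$. Differentiating the linearized Bianchi identity once
gives
\[
\Delta\varphi_{11}=4(\varphi_{11}-\varphi_{22}-\varphi_{33})
\]
and its cyclic permutations. The theorem is read off from these equations, and the
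only analysis involved is the maximum principle. Both the conformal generator and
the gauge transformation that produce a given solution are recovered algebraically
from $\varphi$.

The use of the curvature as a frame is not new. The recovery of a connection from
the Bianchi identity, and the description of a self-dual $\SU(2)$ curvature by six
gauge invariant variables, go back to \cite{DT76,Ha77}. The same idea, with the
quaternionic algebra of Lemma~\ref{lma:algebra} below, underlies the theory of
definite connections and its applications to Einstein metrics \cite{FKP13,Fi22}.
Closest to our method is the work of Liu \cite{Li26}, who fixes the gauge in the
Yang--Mills equations by making the curvature matrix symmetric, and relates scalar
matrices to the Yamabe equation; the comparison with the deformation complex is not
carried out there. The five conformal modes are classical \cite{AHS78,GP87}. What we
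add is the proof of their completeness by means of the scalar equations above.

Section~\ref{sec:gauge} sets up the self-dual complex on $\Sf$ and removes the
deformation from it. Section~\ref{sec:inst} constructs the five solutions and proves
that they are complete. The appendix, which is not used for the main theorem,
recovers the value of the index.

\section{Gauge fields on the sphere $\Sf$}\label{sec:gauge}

We recall the definitions of \cite{CL01,LS05,LS07}. All functions and forms are
smooth.

\subsection{The Hopf fibration and its deformation}

We realize the quaternions $\bH$ as complex $2\times2$ matrices, so that $\SU(2)$ is
the group of unit quaternions and $su(2)=\im\bH$. A point of $S^7$ is a unit vector
in $\bH^2$,
\[
\Psi=\begin{pmatrix}\psi_1&-\psi_2^*\\ \psi_2&\psi_1^*\\
\psi_3&-\psi_4^*\\ \psi_4&\psi_3^*\end{pmatrix},\qquad \Psi^\dagger\Psi=1,
\]
and $\SU(2)$ acts by $\Psi\mapsto\Psi w$. Let $V\simeq\bR^5$ be the space of
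traceless hermitian matrices in $M_2(\bH)$, with the Euclidean norm determined by
$\gamma^2=|\gamma|^2$. The Hopf map sends $\Psi$ to the point $2\Psi\Psi^\dagger-1$
of the unit sphere $S^4\subset V$. The linear function $\langle\gamma,\cdot\,\rangle$
on $S^4$ pulls back to the real function
\begin{equation}\label{eq:linear}
x_\gamma=\Psi^\dagger\gamma\Psi,\qquad \gamma\in V.
\end{equation}
A form on $S^7$ is \emph{horizontal} if its contraction with every vector tangent to
a fibre vanishes. The Hodge operator $\hs$ of $S^4$ acts pointwise on horizontal
forms, and the $\SU(2)$-invariant horizontal forms make up $\Omega(S^4)$.

A two-torus acts on $S^7$ in such a way that the four rows of $\Psi$ are homogeneous
of degrees
\begin{equation}\label{eq:degrees}
(1,0),\qquad(-1,0),\qquad(0,-1),\qquad(0,1).
\end{equation}
This action commutes with $\SU(2)$ and covers an isometric action on $S^4$. For
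$\theta\in\bR$, the algebra $\Omega(\Ss)$ is the vector space $\Omega(S^7)$, with the
usual differential and complex conjugation, and with the product given on
homogeneous forms of torus degrees $r,r'$ by
\begin{equation}\label{eq:product}
\beta\times_\theta\beta'=\nu^{\,r_1r_2'-r_2r_1'}\,\beta\wedge\beta',
\qquad \nu=e^{\pi i\theta/2}.
\end{equation}
The group $\SU(2)$ acts by automorphisms of this product, and the horizontal forms
are a subalgebra. The invariant horizontal forms constitute $\Omega(\Sf)$, whose
Hodge operator $\ast_\theta$ is by definition the linear map $\hs$.

\subsection{The self-dual complex}

In this subsection only, juxtaposition stands for the product $\times_\theta$.
Forms of opposite torus degrees multiply classically. Since each row of $\Psi$ is
homogeneous, the identity $\Psi^\dagger\Psi=1$ still holds, and
\[
\omega=\Psi^\dagger\dd\Psi
\]
is the classical connection form of the Hopf fibration. Its entries have torus
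degree zero.

The basic instanton is the connection $\nabla_0=p\circ\dd$ on the module
$\E=p\,C^\infty(\Sf)^4$, where $p=\Psi\Psi^\dagger$. A $k$-form with values in the
endomorphisms of $\E$ is a matrix $\alpha\in pM_4(\Omega^k(\Sf))p$, and
$[\nabla_0,\alpha]=p(\dd\alpha)p$. The mutually inverse maps
\begin{equation}\label{eq:dictionary}
\alpha\mapsto a=\Psi^\dagger\alpha\Psi,\qquad a\mapsto\alpha=\Psi a\Psi^\dagger
\end{equation}
identify these matrices with the horizontal $M_2(\bC)$-valued $k$-forms on $S^7$
that are equivariant, in the sense that $w\in\SU(2)$ pulls $a$ back to $w^{-1}aw$.
We write $\Omega^k(\ad)$ for the real space of those $a$ which take values in
$su(2)$.

The curvature of $\nabla_0$ corresponds to the classical form
$F=\dd\omega+\omega^2$, which is self-dual (see Section~\ref{sec:curv}). The
connection $\nabla_0+ta$ is self-dual to first order in $t$ when
$P_-[\nabla_0,a]=0$, with $P_-=\half(1-\ast_\theta)$. Infinitesimal gauge
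transformations give the solutions $a=[\nabla_0,X]$.

\begin{defn}
The tangent space at $\nabla_0$ to the moduli space of $\SU(2)$ instantons on $\Sf$
is the cohomology $H^1=\ker\dd_1/\dd_0\Omega^0(\ad)$ of the complex
\begin{equation}\label{eq:complex}
0\to\Omega^0(\ad)\xrightarrow{\ \dd_0\ }\Omega^1(\ad)
\xrightarrow{\ \dd_1\ }\Omega^2_-(\ad)\to0,
\end{equation}
where $\dd_0=[\nabla_0,\cdot\,]$ and $\dd_1=P_-[\nabla_0,\cdot\,]$.
\end{defn}

\begin{rem}
This is the definition of \cite[Sect.~5.5]{LS07}, where the spaces are complexified
and written as $\Omega^k(\Sf)\otimes_{C^\infty(\Sf)}\Omega^0(\ad)_\bC$.
Multiplication identifies the latter with $\Omega^k(\ad)_\bC$. Indeed, let $s^n$ be
the traceless parts of the sixteen matrices $\Psi^\dagger E_{ab}\Psi$, with $E_{ab}$
the matrix units of $M_4(\bC)$. They are homogeneous, and their components in an
orthonormal basis satisfy $\sum_n(s^n_i)^*s^n_j=\delta_{ij}$. Hence
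$a\mapsto\sum_n\big(\sum_ia_i(s^n_i)^*\big)\otimes s^n$ is inverse to multiplication.
\end{rem}

\begin{lma}\label{lma:undeform}
Under \eqref{eq:dictionary}, the operators $[\nabla_0,\cdot\,]$ and $\ast_\theta$
become the classical operators $\dd+[\omega,\cdot\,]$ and $\hs$. Thus the complex
\eqref{eq:complex} is the same for all $\theta$.
\end{lma}
\begin{proof}
From the Leibniz rule and $(\dd\Psi^\dagger)\Psi=-\omega$ we get, for a $k$-form $a$,
\[
\Psi^\dagger\,\dd(\Psi a\Psi^\dagger)\,\Psi=\dd a+\omega a-(-1)^ka\,\omega .
\]
The products on the right are undeformed because $\omega$ has torus degree zero. On
horizontal forms, $\hs$ commutes with the torus and with ordinary multiplication by
functions. By \eqref{eq:product} it then commutes with deformed multiplication, on
either side, by the entries of $\Psi$ and $\Psi^\dagger$.
\end{proof}

\section{Infinitesimal $\SU(2)$-instantons on $\Sf$}\label{sec:inst}

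From now on products are undeformed unless we say otherwise. For any horizontal form
$\beta$, equivariant or not, let $\DD\beta$ be the horizontal part of $\dd\beta$ with
respect to the connection $\omega$. This is a graded derivation which acts entrywise
on matrices and agrees with $\dd$ on $\Omega(S^4)$. We use the standard rules
\begin{equation}\label{eq:rules}
\DD\beta=\dd\beta+\rho(\omega)\wedge\beta,\qquad
\DD^2\beta=\rho(F)\wedge\beta,\qquad \DD F=0,
\end{equation}
the first two being valid when $\beta$ is equivariant for a representation $\rho$ of
the structure group. In particular $\DD=[\nabla_0,\cdot\,]$ on $\Omega^k(\ad)$, by
Lemma~\ref{lma:undeform}.

\subsection{The curvature as a frame}\label{sec:curv}

Let $q_1,q_2,q_3=q_1q_2$ be the quaternion units. We take components in $su(2)$ with
respect to the basis $e_j=\half q_j$, for which $[e_1,e_2]=e_3$ and cyclically. By
\eqref{eq:rules}, and since $F$ is the horizontal part of $\dd\omega$,
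\begin{equation}\label{eq:DPsi}
\DD\Psi=\dd\Psi-\Psi\omega,\qquad \DD^2\Psi=-\Psi F,\qquad
F=\DD\Psi^\dagger\wedge\DD\Psi .
\end{equation}
At a given point, complete $\Psi$ to an orthonormal basis $(\Psi,\Phi)$ of $\bH^2$.
As $\Psi^\dagger\DD\Psi=0$, we can write
\[
\DD\Psi=\half\Phi\,\xi,\qquad \xi=\xi_0+\xi_1q_1+\xi_2q_2+\xi_3q_3,
\]
with real horizontal covectors $\xi_m$. The differential of the Hopf map is
$\Phi\xi\Psi^\dagger+\Psi\bar\xi\Phi^\dagger$, of norm $|\xi|$, so the $\xi_m$ are an
orthonormal coframe of $S^4$. Expanding $F=\frac14\bar\xi\wedge\xi$ and omitting
wedges between the $\xi_m$, we find
\begin{equation}\label{eq:F}
F_1=\xi_0\xi_1-\xi_2\xi_3,\qquad F_2=\xi_0\xi_2-\xi_3\xi_1,\qquad
F_3=\xi_0\xi_3-\xi_1\xi_2 .
\end{equation}
As in \cite{LS07}, the sphere is oriented so that $F$ is self-dual, that is, by
$\vol=-\xi_0\xi_1\xi_2\xi_3$. At every point of $S^7$ the $F_j$ are then a basis of
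the self-dual horizontal two-forms, with
\begin{equation}\label{eq:FF}
F_i\wedge F_j=2\delta_{ij}\,\vol .
\end{equation}

\begin{lma}\label{lma:algebra}
Identify a horizontal covector $b=\sum_m b_m\xi_m$ with the quaternion
$b_0+\sum_jb_jq_j$. Then
\begin{equation}\label{eq:wedge}
b\wedge F_j=-\hs(b\,q_j).
\end{equation}
Consequently, for horizontal one-forms $u_1,u_2,u_3$,
\begin{equation}\label{eq:solve}
\sum_ju_j\wedge F_j=0\qquad\Longrightarrow\qquad
\hs u_1=u_2\wedge F_3-u_3\wedge F_2 .
\end{equation}
\end{lma}
\begin{proof}
We have $\hs\xi_0=-\xi_1\xi_2\xi_3$, and $\hs\xi_1=\xi_0\xi_2\xi_3$ together with its
cyclic permutations in $1,2,3$. So the products of $\xi_0,\xi_1,\xi_2,\xi_3$ with
$F_1$ are $-\hs\xi_1,\ \hs\xi_0,\ \hs\xi_3,\ -\hs\xi_2$. This is \eqref{eq:wedge} for
$j=1$, and the other cases follow by cyclic symmetry. The hypothesis in
\eqref{eq:solve} now reads $\sum_ju_jq_j=0$. Right multiplication by $q_1$ gives
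$u_1=-u_2q_3+u_3q_2$, which is the conclusion.
\end{proof}

\subsection{Twisted conformal variations}

The conformal Lie algebra $so(5,1)=sl(2,\bH)=sp(2)\oplus V$ acts on $S^7$ through the
maps $\Psi\mapsto g\Psi/|g\Psi|$. The twisted action of \cite[Sect.~5.3]{LS07} is the
transport of this action by the quantization map. In other words, on the common
vector space $\Omega(\Ss)=\Omega(S^7)$ it is given by the ordinary Lie derivatives,
which obey a twisted Leibniz rule for $\times_\theta$.

The subalgebra $sp(2)=so(5)$ preserves $\omega$. For $\gamma\in V$, the flow of
$g=e^{t\gamma/2}$ has velocity $\half(\gamma-x_\gamma)\Psi$, and so it varies
$\omega=\Psi^\dagger\dd\Psi$ by
\begin{equation}\label{eq:modes}
\delta_\gamma\omega=\Psi^\dagger\gamma\,\dd\Psi-x_\gamma\omega-\half\dd x_\gamma
=\Psi^\dagger\gamma\,\DD\Psi-\half\dd x_\gamma .
\end{equation}
Since $\dd x_\gamma=2\re(\Psi^\dagger\gamma\,\DD\Psi)$, this equals
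$\im(\Psi^\dagger\gamma\,\DD\Psi)$ and belongs to $\Omega^1(\ad)$.

\begin{prop}\label{prop:modes}
For every $\gamma\in V$ one has $\DD(\delta_\gamma\omega)=-2x_\gamma F$. In
particular $\delta_\gamma\omega\in\ker\dd_1$.
\end{prop}
\begin{proof}
By \eqref{eq:DPsi} and \eqref{eq:modes},
\[
\DD(\delta_\gamma\omega)=\DD\Psi^\dagger\wedge\gamma\,\DD\Psi-x_\gamma F
=(\Phi^\dagger\gamma\Phi)F-x_\gamma F .
\]
The real numbers $\Phi^\dagger\gamma\Phi$ and $\Psi^\dagger\gamma\Psi=x_\gamma$ add up
to the trace of $\gamma$, which is zero.
\end{proof}

\begin{rem}\label{rem:compare}
In \cite{LS07} the five variations $\delta_0\omega,\dots,\delta_4\omega$ are written
as in \eqref{eq:linear} and the first expression in \eqref{eq:modes}, with deformed
products and with $\gamma$ replaced by the twisted Dirac matrices
\[
\gamma_0=\mathrm{diag}(1,1,-1,-1),\qquad \gamma_1=2(E_{24}+\nu^2E_{31}),\qquad
\gamma_2=2(-E_{14}+\nu^{-2}E_{32}),
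\]
$\gamma_3=\gamma_1^\dagger$ and $\gamma_4=\gamma_2^\dagger$. By \eqref{eq:degrees} and
\eqref{eq:product}, deforming the product multiplies the terms coming from
$E_{24},E_{31},E_{14},E_{32}$ by $\nu,\nu^{-1},\nu^{-1},\nu$, and those coming from
their transposes by the inverse phases. Hence the $\delta_i\omega$ equal their values
at $\theta=0$ times the constants $1,\nu,\nu^{-1},\nu^{-1},\nu$. At $\theta=0$ the
$\gamma_i$ are a basis of $V\otimes\bC$. So the $\delta_i\omega$ are the images of a
basis of $V\otimes\bC$ under $\gamma\mapsto\delta_\gamma\omega$.
\end{rem}

\subsection{Scalar equations from the Bianchi identity}

For a real function $h$ on $S^7$ define $\Delta h$ by $\DD\hs\DD h=(\Delta h)\,\vol$.
On functions pulled back from $S^4$ this is the Laplace--Beltrami operator, with
nonpositive spectrum.

\begin{lma}\label{lma:max}
If $\Delta h=ch$ for a constant $c>0$, then $h=0$.
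\end{lma}
\begin{proof}
Let $\eta_m$ be a local orthonormal coframe on $S^4$, and let $Y_m$ be the horizontal
lifts of the dual vector fields. Then $\DD h=\sum_m(Y_mh)\eta_m$ and
\[
(\Delta h)\,\vol=\sum_m(Y_m^2h)\,\vol+\sum_m(Y_mh)\,\dd\hs\eta_m .
\]
At a maximum of $h$ we have $Y_mh=0$ and $Y_m^2h\le0$, whence $c\max h\le0$. The same
applies to $-h$.
\end{proof}

Now let $a\in\ker\dd_1$. Since $\DD a$ is self-dual, there are unique real functions
$\varphi_{ij}$ on $S^7$ with
\begin{equation}\label{eq:phi}
\DD a_i=\sum_j\varphi_{ij}F_j .
\end{equation}
We call $\varphi$ the \emph{matrix of} $a$. The equivariance of $\DD a$ and $F$ gives
\begin{equation}\label{eq:equiv}
\varphi(\Psi w)=\Ad(w)^{-1}\varphi(\Psi)\Ad(w).
\end{equation}

\begin{prop}\label{prop:key}
The matrix of any $a\in\ker\dd_1$ satisfies
\begin{equation}\label{eq:key}
\Delta\varphi_{11}=4(\varphi_{11}-\varphi_{22}-\varphi_{33})
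\end{equation}
and the cyclic permutations of this equation. Moreover, $\varphi=0$ implies $a=0$.
\end{prop}
\begin{proof}
The first component of the linearized Bianchi identity $\DD^2a=[F,a]$ is
\[
\sum_j\DD\varphi_{1j}\wedge F_j=a_3\wedge F_2-a_2\wedge F_3 .
\]
By \eqref{eq:solve} it follows that
\begin{equation}\label{eq:first}
\hs\DD\varphi_{11}=(\DD\varphi_{12}-a_3)\wedge F_3-(\DD\varphi_{13}+a_2)\wedge F_2 .
\end{equation}
We apply $\DD$ to this equation, recalling that $\DD F_j=0$. By \eqref{eq:rules} and
\eqref{eq:equiv} we have $\DD^2\varphi=\sum_kF_k\,[\ad e_k,\varphi]$, and the two
entries that contribute are
\[
[\ad e_3,\varphi]_{12}=\varphi_{11}-\varphi_{22},\qquad
[\ad e_2,\varphi]_{13}=\varphi_{33}-\varphi_{11}.
\]
With \eqref{eq:FF} and \eqref{eq:phi} we obtain
\begin{align*}
(\DD^2\varphi_{12}-\DD a_3)\wedge F_3&=2(\varphi_{11}-\varphi_{22}-\varphi_{33})\,\vol,\\
(\DD^2\varphi_{13}+\DD a_2)\wedge F_2&=2(\varphi_{33}-\varphi_{11}+\varphi_{22})\,\vol.
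\end{align*}
The difference of these two lines gives \eqref{eq:key}. The whole computation is
invariant under cyclic permutations of the indices.

If $\varphi=0$, then \eqref{eq:first} and its permutations say that any two of the
three forms $a_j\wedge F_j$ have sum zero. Hence all three vanish, and $a=0$ by
\eqref{eq:wedge}.
\end{proof}

\subsection{The tangent space to the moduli space}

We know two kinds of elements of $\ker\dd_1$. By Proposition~\ref{prop:modes}, the
matrix of $\delta_\gamma\omega$ is $-2x_\gamma\II_3$. For $X\in\Omega^0(\ad)$ we have
$\DD^2X=\sum_jF_j[e_j,X]$, so the matrix of $\DD X$ is $-\ad X$. It remains to see
that every matrix which occurs is a sum of these two.

\begin{thm}\label{thm:main}
For every $\theta\in\bR$, the moduli space of $\SU(2)$ instantons on $\Sf$ has a
five-dimensional tangent space $H^1$ at $\nabla_0$. More precisely, each solution
$a\in\Omega^1(\ad)$ of the linearized self-duality equation is of the form
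\[
a=\delta_\gamma\omega+[\nabla_0,X]
\]
for a unique $\gamma\in V$ and a unique $X\in\Omega^0(\ad)$. Thus the twisted
conformal variations give an isomorphism $V\simeq H^1$.
\end{thm}
\begin{proof}
Let $\varphi$ be the matrix of $a$. Subtracting two of the equations \eqref{eq:key}
gives
\[
\Delta(\varphi_{ii}-\varphi_{jj})=8(\varphi_{ii}-\varphi_{jj}),
\]
so $\varphi_{11}=\varphi_{22}=\varphi_{33}$ everywhere on $S^7$, by
Lemma~\ref{lma:max}. In \eqref{eq:equiv}, $\Ad(w)$ runs through all of $\SO(3)$.
Each fibre therefore contains a point where the symmetric part of $\varphi$ is
diagonal. It is scalar at that point, and hence along the fibre. Since $\ad$ is an
equivariant isomorphism from $su(2)$ onto the antisymmetric matrices, we conclude
that
\[
\varphi=f\,\II_3-\ad X
\]
for a unique real function $f$ on $S^4$ and a unique $X\in\Omega^0(\ad)$.

Equation \eqref{eq:key} now reads $\Delta f=-4f$, which forces $f$ to be linear.
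Indeed, in polar coordinates on $\bR^5\setminus\{0\}$ the Laplacian of $rf$ is
$r^{-1}(4f+\Delta f)=0$. The partial derivatives of $rf$ are then harmonic and
homogeneous of degree zero, so they attain their maxima and are constant.

Thus $f=-2x_\gamma$ for a unique $\gamma\in V$. The solution
$a-\delta_\gamma\omega-\DD X$ has matrix zero, and it vanishes by
Proposition~\ref{prop:key}. The decomposition is unique because the matrix
$-2x_\gamma\II_3-\ad X$ determines both $\gamma$ and $X$.
\end{proof}

By Remark~\ref{rem:compare}, the classes of the five variations
$\delta_0\omega,\dots,\delta_4\omega$ of \cite{LS07} are a basis of $H^1\otimes\bC$:
the family is complete, and no nontrivial combination of its members is pure gauge.
The uniqueness of $X$ says that $H^0=0$. Note that the proof depends on the special
form \eqref{eq:F} of the curvature, and so does not replace the index computation of
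\cite{BLS12} for higher charge.

\appendix
\section{The index of the self-dual complex}

In \cite{LS07} the number five appears as the index of $\dd_0^*+\dd_1$, and the
conformal variations are shown to be orthogonal to the gauge orbit. Both facts follow
from the calculus above. Integration retains only terms of total torus degree zero,
for which the phase in \eqref{eq:product} is trivial. The $L^2$ products and the
formal adjoints are therefore the classical ones.

\begin{prop}
The kernel of $\dd_0^*+\dd_1$ is $\{\delta_\gamma\omega:\gamma\in V\}$, and its formal
adjoint is injective. Hence its index is five.
\end{prop}
\begin{proof}
At a point put $v=\Psi^\dagger\gamma\Phi\in\bH$, so that $\dd x_\gamma=\re(v\xi)$ and
$\delta_\gamma\omega=\half\im(v\xi)$. In the notation of Lemma~\ref{lma:algebra}, the
covectors $\dd x_\gamma$ and $(\delta_\gamma\omega)_j$ are the quaternions $\bar v$
and $\bar vq_j$. Hence $\hs\delta_\gamma\omega=-\dd x_\gamma\wedge F$. This form is
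annihilated by $\DD$, so $\dd_0^*\delta_\gamma\omega=0$. Since $\dd_0^*\dd_0X=0$
implies $\dd_0X=0$, the first claim follows from Theorem~\ref{thm:main}.

The images of $\dd_0$ and $\dd_1^*$ are orthogonal, and $\dd_0$ is injective. It thus
remains to show that $\dd_1^*$ is injective, that is, that $\beta\in\Omega^2_-(\ad)$
vanishes if $\DD\beta=0$. We work on the space $\Sp(2)$ of all bases $(\Psi,\Phi)$.
This is a compact principal $\SU(2)\times\SU(2)$ bundle over $S^4$, with connection
$(\Psi^\dagger\dd\Psi,\Phi^\dagger\dd\Phi)$, and \eqref{eq:rules} and
Lemma~\ref{lma:max} hold on it without change. As $\DD\Phi=-\half\Psi\bar\xi$, the
second curvature is $F'=\frac14\xi\wedge\bar\xi$. It arises from $F$ by the
orientation reversing substitution $\xi\mapsto\bar\xi$. So the $F'_j$ are a frame of
antiself-dual forms, and \eqref{eq:FF} and \eqref{eq:solve} hold with $F',-\hs,-\vol$
in place of $F,\hs,\vol$.

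Fix $i$ and write $\beta_i=\sum_j\chi_jF'_j$. Then $\sum_j\DD\chi_j\wedge F'_j=0$, and
therefore
\[
-\hs\DD\chi_1=\DD\chi_2\wedge F'_3-\DD\chi_3\wedge F'_2 .
\]
Modulo multiples of the $F_k$, whose products with the $F'_j$ vanish, \eqref{eq:rules}
gives $\DD^2\chi_2\equiv\chi_1F'_3-\chi_3F'_1$ and
$\DD^2\chi_3\equiv\chi_2F'_1-\chi_1F'_2$. Applying $\DD$ to the last display we get
$\Delta\chi_1=4\chi_1$, so $\chi_1=0$ by Lemma~\ref{lma:max}. By cyclic symmetry
$\chi_2=\chi_3=0$ as well, and $\beta=0$.
\end{proof}

If one now invokes Hodge theory for the classical elliptic complex, the injectivity
of $\dd_1^*$ becomes the statement $H^2=0$.

\end{document}
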